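\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\newcommand{\V}{\mathcal{V}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CS}{\mathsf{S}}
\newcommand{\CT}{\mathsf{T}}
\newcommand{\CK}{\mathsf{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ox}{\otimes}
\newcommand{\odo}{\otimes\dotsb\otimes}
\newcommand{\Mon}[2]{\llbracket #1,#2\rrbracket}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\PreOp}{PreOp}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\eq}{eq}

\title{Free operads by extension of scalars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

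\maketitle

This note gives a direct proof of the theorem of Getzler
\cite[Section~2]{Getzler} on operads defined as symmetric monoidal
functors. We regard a functor as a module over its domain, so that a
free operad is an extension of scalars. Its product is given by a
single formula, from which the monadicity of operads over preoperads
can be read off without Beck's theorem.

Fix a complete and cocomplete closed symmetric monoidal category $\V$.
Unless we say otherwise, categories, functors and colimits are enriched
over $\V$. Symmetric monoidal functors preserve the tensor product and
the unit up to coherent isomorphism.

The presheaves on a small symmetric monoidal category $\CS$ form a
symmetric monoidal category $\widehat\CS=[\CS^{\mathrm{op}},\V]$ under
convolution (Day \cite{Day}). By the definition of convolution, a
morphism $V_1\ast\dotsb\ast V_n\to Z$ is a family of morphisms
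\begin{equation*}
  V_1(A_1)\odo V_n(A_n)\longrightarrow Z(A_1\odo A_n)
\end{equation*}
natural in each $A_i$.

\begin{definition*}[Getzler]
  A symmetric monoidal functor $\tau\colon\CS\to\CT$, with $\CS$ and
  $\CT$ small, is a \textbf{pattern} if the canonical lax monoidal
  structure on the restriction functor $\widehat\CT\to\widehat\CS$ is
  invertible. It is \textbf{regular} if, in addition, it is essentially
  surjective and $\CS$ is, up to equivalence, the free symmetric
  monoidal category on a category $\CK$.
\end{definition*}

We omit the isomorphisms $\tau(A_1\odo A_n)\cong\tau A_1\odo\tau A_n$
from the notation, and write $H_B=\CT(\tau-,B)$. Restriction and
convolution preserve colimits, so the condition may be tested on
representable presheaves. There it says that the tensor product of
morphisms, $(f_1,\dotsc,f_n)\mapsto f_1\odo f_n$, induces isomorphisms
\begin{equation} \label{pattern}
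  H_{B_1}\ast\dotsb\ast H_{B_n}\cong H_{B_1\odo B_n}, \qquad n\ge0 .
\end{equation}

Throughout, $\CC$ is a cocomplete symmetric monoidal category whose
tensor product is cocontinuous in each variable. \textbf{Preoperads}
and \textbf{operads} are symmetric monoidal functors $\CS\to\CC$ and
$\CT\to\CC$ respectively. With monoidal natural transformations, they
form categories $\PreOp$ and $\Op$, related by the restriction functor
$\tau^*\colon\Op\to\PreOp$.

\begin{theorem*}[Getzler]
  Let $\tau$ be a pattern.
  \begin{enumerate}
  \item The functor $\tau^*$ has a left adjoint, given by
    $\tau_*P=\int^{A\in\CS}\CT(\tau A,-)\ox P(A)$.
  \item If $\tau$ is essentially surjective, then $\tau^*$ is monadic.
  \item If $\tau$ is regular and $\CC$ is locally finitely presentable,
    then so is $\Op$.
  \end{enumerate}
  For every $\V$, these statements hold with $\Op$ and $\PreOp$
  regarded as ordinary categories. If $\V$ is cartesian, they also hold
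  in the $\V$-enriched sense.
\end{theorem*}

The cartesian case includes sets and simplicial sets, and so all the
patterns constructed in \cite{Getzler}. The enriched form is asserted
there for arbitrary $\V$, but in that generality it is false: we show
in the appendix that $\Op$ may admit no $\V$-enrichment at all.

The main simplification is in part~2. Getzler shows that tensor powers
preserve reflexive coequalizers, deduces that $\Op$ has these
coequalizers and that $\tau^*$ creates them, and then applies a variant
of the enriched Beck theorem of Dubuc \cite{Dubuc}. Our proof of
monadicity uses none of these steps. It observes that the equations for
an algebra over $\tau^*\tau_*$ are the equations for an operad. Without
tensor products this observation is classical: for a ring homomorphism
$S\to T$, an algebra over the monad $T\ox_S-$ is a $T$-module. It is
also close in spirit to the description of operads as monads in a
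bicategory (Gambino and Joyal \cite{GJ}; see also Zetto \cite{Zetto}).
Batanin, Kock and Weber \cite{BKW} relate unenriched regular patterns
to that description, and to the Feynman categories of Kaufmann and Ward
\cite{KW}, who prove monadicity in their setting.

For part~1, Getzler gives a chain of isomorphisms of coends and leaves
its coherence implicit. The result has since been derived from general
theories of algebraic Kan extensions (Melli\`es and Tabareau \cite{MT},
Koudenburg \cite{Koudenburg}, Weber \cite{Weber}); Fritz and Perrone
\cite{FP} treat the lax case by pasting diagrams. We use the same
monoidal structure as these authors, but write it on generators, so
that each axiom takes one line to check.

For part~3 we claim no new idea. We follow Getzler, and construct
colimits by the method of Linton \cite{Linton}. The argument is given in
full, and is the only place where coequalizers of operads occur.

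Section~\ref{modules} sets up the notation, and Section~\ref{patterns}
contains the proof.

\section{Symmetric monoidal functors as modules} \label{modules}

\subsection*{Variables}

By the hypothesis on $\CC$, the functor $X\mapsto X\ox\one$ from $\V$
to $\CC$ is symmetric monoidal, and $X\ox E\cong(X\ox\one)\ox E$. We
may therefore mix objects of $\V$ and $\CC$ in tensor products.

We describe a morphism out of a tensor product by a formula with one
variable for each factor (cf.\ Jay \cite{Jay}). A formula in which each
variable occurs exactly once stands for a composite of tensor products
of the morphisms named in it, together with associativity, unit and
symmetry constraints. By Mac~Lane's coherence theorem this is
unambiguous. The objects of $\CC$ are not assumed to have elements.

\subsection*{Actions and products}

Let $\CA$ be a small symmetric monoidal category, with associativity,
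symmetry and left unit constraints $\alpha$, $\sigma$ and $\lambda$.
After transposing its effect on hom-objects, a symmetric monoidal
functor $Q\colon\CA\to\CC$ consists of objects $Q(A)$, an
\textbf{action}
\begin{equation*}
  \CA(A,B)\ox Q(A)\longrightarrow Q(B), \qquad (f,x)\mapsto f\cdot x,
\end{equation*}
and invertible \textbf{products}
\begin{equation*}
  Q(A_1)\odo Q(A_n)\longrightarrow Q(A_1\odo A_n), \qquad
  (x_1,\dotsc,x_n)\mapsto x_1\dotsm x_n .
\end{equation*}
It suffices to give these for $n=0$ and $n=2$, and we write $e$ for the
empty product. The axioms are functoriality, naturality of the
products, and coherence:
\begin{gather}
  1\cdot x=x, \qquad (gf)\cdot x=g\cdot(f\cdot x), \label{action} \\
  (f_1\odo f_n)\cdot(x_1\dotsm x_n)
  =(f_1\cdot x_1)\dotsm(f_n\cdot x_n), \label{natural} \\
  \alpha\cdot((xy)z)=x(yz), \qquad \sigma\cdot(xy)=yx, \qquad
  \lambda\cdot(ex)=x . \label{coherent}
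\end{gather}

\subsection*{Morphisms}

A morphism $\gamma\colon Q\to R$ of symmetric monoidal functors
consists of morphisms $Q(A)\to R(A)$ such that
\begin{equation} \label{morphism}
  \gamma(f\cdot x)=f\cdot\gamma(x), \qquad
  \gamma(x_1\dotsm x_n)=\gamma(x_1)\dotsm\gamma(x_n) .
\end{equation}
This defines an ordinary category $\Mon\CA\CC$.

Suppose that $\V$ is cartesian and $X$ is an object of $\V$. An
\textbf{$X$-family} from $Q$ to $R$ consists of morphisms
$X\ox Q(A)\to R(A)$, written $(t,x)\mapsto\gamma_t(x)$, which satisfy
\eqref{morphism} with $\gamma_t$ in place of $\gamma$. The $n$ copies
of $t$ in the last expression are supplied by the diagonal $X\to X^n$.
The equations \eqref{morphism} thus cut out a subobject of
$\prod_A\CC(Q(A),R(A))$ whose $X$-points are the $X$-families. These
subobjects make $\Mon\CA\CC$ a $\V$-category.

We treat the ordinary and the enriched case together. In the ordinary
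case $\gamma$ denotes a morphism. In the enriched case it denotes an
$X$-family, for arbitrary $X$, with $t$ suppressed; by the Yoneda
lemma, a morphism of $\V$ that is bijective on $X$-points for all $X$
is invertible. The calculations below use no property of $\gamma$ other
than \eqref{morphism}, so they are the same in both cases.

\subsection*{Modular operads}

If $\CS$ is free on $\CK$, then $(V_1\ast V_2)(A)$ is the sum of the
objects $V_1(A_1)\ox V_2(A_2)$ over all ways of distributing the
letters of the word $A$ between two subwords $A_1$ and $A_2$. Over
sets, \eqref{pattern} therefore says that a morphism
$\tau A\to B_1\ox B_2$ is uniquely given by such a distribution and a
pair of morphisms $\tau A_i\to B_i$, and that the only morphism
$\tau A\to\one$ is the identity, with $A$ empty. This is the hereditary
condition of \cite{BKW,KW}.

For example, let $\CT$ be the category of \cite[Section~1]{Getzler}
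whose objects are disjoint unions of genus-labelled corollas and whose
morphisms are dual graphs, and let $\CS$ be its groupoid of
isomorphisms. A graph whose components are divided into two classes is
uniquely a disjoint union of two graphs, and a graph without components
is empty. Hence $\CS\hookrightarrow\CT$ is a regular pattern, and the
theorem applies to modular operads.

\section{Patterns} \label{patterns}

\subsection*{Free operads}

Let $P$ be a preoperad, and put
\begin{equation*}
  \tau_*P(B)=\int^{A\in\CS}H_B(A)\ox P(A) .
\end{equation*}
Write the coprojections of this coend as $(f,x)\mapsto[f,x]$. They are
universal subject to the relation
\begin{equation} \label{relation}
  [f\,\tau(s),x]=[f,s\cdot x],
\end{equation}
where $s$ is a variable for a hom-object of $\CS$. Since $\ox$ preserves
coends in each variable, a morphism out of a tensor product with
factors $\tau_*P(B_i)$ may be defined by any formula in the symbols
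$[f_i,x_i]$ which respects \eqref{relation} in each of them. Likewise,
equations between such morphisms may be checked on these symbols.

\begin{proposition} \label{free}
  The formulas
  \begin{equation} \label{formula}
    g\cdot[f,x]=[gf,x], \qquad
    [f_1,x_1]\dotsm[f_n,x_n]=[f_1\odo f_n,\,x_1\dotsm x_n]
  \end{equation}
  make $\tau_*P$ an operad, and $\tau_*$ is left adjoint to $\tau^*$,
  with unit $\eta(x)=[1,x]$.
\end{proposition}

\begin{proof}
  The action respects \eqref{relation} because composition is
  associative. The product does so by \eqref{natural} for $P$:
  \begin{align*}
    [f_1\tau(s_1)\ox f_2\tau(s_2),x_1x_2]
    &=[f_1\ox f_2,(s_1\ox s_2)\cdot(x_1x_2)] \\
    &=[f_1\ox f_2,(s_1\cdot x_1)(s_2\cdot x_2)] .
  \end{align*}
  Axioms \eqref{action} and \eqref{natural} hold because $\CT$ is a
  category and its tensor product is a functor. The constraints of
  $\CT$ are natural and $\tau$ preserves constraints, so
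  \eqref{coherent} follows from the same axiom for $P$:
  \begin{align*}
    \alpha\cdot[(f\ox g)\ox h,(xy)z]
    &=[(f\ox(g\ox h))\tau(\alpha),(xy)z]=[f\ox(g\ox h),x(yz)], \\
    \sigma\cdot[f\ox g,xy]&=[(g\ox f)\tau(\sigma),xy]=[g\ox f,yx], \\
    \lambda\cdot[1\ox f,ex]&=[f\tau(\lambda),ex]=[f,x] .
  \end{align*}

  To see that the products are invertible, fix an object $E$ of $\CC$,
  and let $Z$ be the presheaf $\CC(P-,E)$ on $\CS$. A morphism
  $u\colon\tau_*P(B_1\odo B_n)\to E$ is the same as a morphism of
  presheaves $H_{B_1\odo B_n}\to Z$. By \eqref{pattern}, this is the
  same as a family
  \begin{equation*}
    H_{B_1}(A_1)\odo H_{B_n}(A_n)\longrightarrow Z(A_1\odo A_n)
    \cong\CC\bigl(P(A_1)\odo P(A_n),E\bigr)
  \end{equation*}
  natural in each $A_i$, that is, a morphism
  $\tau_*P(B_1)\odo\tau_*P(B_n)\to E$. The morphism so obtained has the
  formula $u[f_1\odo f_n,x_1\dotsm x_n]$. Thus composition with the
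  product is a bijection for every $E$, and the product is invertible.

  By \eqref{relation} and \eqref{formula}, $\eta$ is a morphism of
  preoperads $P\to\tau^*\tau_*P$. Let $Q$ be an operad, and consider
  $\gamma\colon P\to\tau^*Q$. Since $[f,x]=f\cdot\eta(x)$, the only
  possible extension of $\gamma$ to $\tau_*P$ is
  \begin{equation*}
    \bar\gamma[f,x]=f\cdot\gamma(x) .
  \end{equation*}
  By \eqref{action} for $Q$ and \eqref{morphism} for $\gamma$, this
  formula respects \eqref{relation} and commutes with the action. It
  preserves products by \eqref{natural} for $Q$:
  \begin{align*}
    \bar\gamma\bigl([f_1,x_1]\dotsm[f_n,x_n]\bigr)
    &=(f_1\odo f_n)\cdot\bigl(\gamma(x_1)\dotsm\gamma(x_n)\bigr) \\
    &=\bar\gamma[f_1,x_1]\dotsm\bar\gamma[f_n,x_n] .
  \end{align*}
  Hence $\eta$ induces an isomorphism
  $\Op(\tau_*P,Q)\cong\PreOp(P,\tau^*Q)$ for every $Q$, which gives the
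  adjunction (for the enriched case, see \cite[Section~1.11]{Kelly}).
\end{proof}

The formula for $\bar\gamma$ shows that the counit is
$\varepsilon[f,x]=f\cdot x$, and that
$(\tau_*\gamma)[f,x]=[f,\gamma(x)]$. The monad $M=\tau^*\tau_*$
therefore has multiplication $[g,[f,x]]\mapsto[gf,x]$.

\subsection*{Monadicity}

Let $\CT'$ be the full image of $\tau$: it has the objects of $\CS$,
and $\CT'(A,B)=\CT(\tau A,\tau B)$. We tensor its objects as in $\CS$,
and its morphisms as in $\CT$, conjugating by the structure
isomorphisms of $\tau$. Its constraints are the images of those of
$\CS$; they are natural because they are conjugate to those of $\CT$.
Then $\tau$ is the composite of a strict symmetric monoidal functor
$\CS\to\CT'$, which is the identity on objects, and a fully faithful
symmetric monoidal functor $\CT'\to\CT$.

\begin{proposition} \label{algebras}
  For any pattern $\tau$, the formula $a[f,x]=f\cdot x$ defines an
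  isomorphism between the category of $M$-algebras $(P,a)$ in $\PreOp$
  and $\Mon{\CT'}\CC$.
\end{proposition}

\begin{proof}
  Let $(P,a)$ be an algebra, and define
  $\CT'(A,B)\ox P(A)\to P(B)$ by $f\cdot x=a[f,x]$. The unit law, the
  associative law, and the preservation of products by $a$ are the
  equations
  \begin{align*}
    a[1,x]&=x, \\
    a[gf,x]&=a[g,a[f,x]], \\
    a[f_1\odo f_n,x_1\dotsm x_n]&=a[f_1,x_1]\dotsm a[f_n,x_n] .
  \end{align*}
  These are exactly \eqref{action} and \eqref{natural} for $\CT'$. The
  new action extends that of $\CS$, since
  $a[\tau(s),x]=a[1,s\cdot x]=s\cdot x$. The constraints of $\CT'$ come
  from $\CS$, so \eqref{coherent} holds as well. We have extended $P$
  to a symmetric monoidal functor on $\CT'$.

  Conversely, take a symmetric monoidal functor on $\CT'$, with
  restriction $P$ to $\CS$. We have
  \begin{equation*}
    (f\tau(s))\cdot x=f\cdot(s\cdot x), \qquad
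    (\tau(s)f)\cdot x=s\cdot(f\cdot x),
  \end{equation*}
  so $a[f,x]=f\cdot x$ is well defined and commutes with the action of
  $\CS$. The three equations above make $(P,a)$ an algebra. The two
  constructions are mutually inverse.

  Finally, for $\gamma$ between the underlying preoperads of two
  algebras, the condition $\gamma\circ a=a\circ M\gamma$ reads
  $\gamma(f\cdot x)=f\cdot\gamma(x)$. So the two categories have the
  same morphisms, and in the enriched case the same $X$-families.
\end{proof}

\begin{corollary} \label{monadic}
  If $\tau$ is essentially surjective, then $\tau^*$ is monadic.
\end{corollary}

\begin{proof}
  Since $\varepsilon[f,x]=f\cdot x$, Proposition~\ref{algebras}
  identifies the comparison functor from operads to $M$-algebras with
  the restriction functor $\Mon\CT\CC\to\Mon{\CT'}\CC$. This is an
  equivalence, because $\CT'\to\CT$ is now an equivalence of symmetric
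  monoidal categories.
\end{proof}

\subsection*{Regular patterns}

Call a set of objects \textbf{generating} if the covariant functors
which they represent preserve filtered colimits and jointly reflect
isomorphisms. A category is \textbf{locally finitely presentable} if it
is cocomplete and has a generating set (Kelly \cite{Kelly2}). As in
\cite{Getzler}, the use of this notion for $\V$-categories presupposes
that the ordinary category $\V$ is locally finitely presentable.

The following lemma is standard (cf.\ Johnstone
\cite[Corollary~A1.2.12]{Johnstone}).

\begin{lemma} \label{pointwise}
  Filtered colimits and coequalizers of reflexive pairs exist in $\Op$,
  and are computed pointwise.
\end{lemma}

\begin{proof}
  Let $(Q_j)_{j\in J}$ be a diagram of either kind, and put
  $Q(B)=\colim_jQ_j(B)$. We claim that, canonically,
  \begin{equation} \label{sifted}
    \colim_j\bigl(Q_j(B_1)\odo Q_j(B_n)\bigr)\cong Q(B_1)\odo Q(B_n) .
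  \end{equation}
  For $n=0$ this holds because $J$ is connected. By induction, it
  remains to treat $n=2$, where the right-hand side is a colimit over
  $J\times J$. If $J$ is filtered, its diagonal is cofinal. For two
  pairs $(d_0,d_1)$ and $(d_0',d_1')$ with common sections $r$ and
  $r'$, we must check that a morphism coequalizes the pair
  $d_i\ox d_i'$ exactly when it coequalizes both of the pairs
  $d_i\ox1$ and $1\ox d_i'$. This follows from the identities
  \begin{gather*}
    d_i\ox d_i'=(d_i\ox1)(1\ox d_i'), \\
    d_i\ox1=(d_i\ox d_i')(1\ox r'), \qquad
    1\ox d_i'=(d_i\ox d_i')(r\ox1) .
  \end{gather*}

  The colimit \eqref{sifted} is preserved by tensoring with objects of
  $\V$. Hence $Q$ inherits an action and invertible products. Moreover,
  \eqref{action}--\eqref{coherent} for $Q$, and \eqref{morphism} for
  any $\gamma$ with domain $Q$, may be checked on each $Q_j$. So $Q$ is
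  an operad, and is the colimit of the diagram.
\end{proof}

\begin{theorem}
  For a regular pattern, $\Op$ is locally finitely presentable whenever
  $\CC$ is.
\end{theorem}

\begin{proof}
  We may suppose that $\CS$ is free on $\CK$. Restriction is then an
  equivalence $\PreOp\simeq[\CK,\CC]$: a functor on $\CK$ extends to
  words by taking tensor products, and any $\gamma$ given on $\CK$
  extends uniquely by the second equation of \eqref{morphism}. (For
  $X$-families this uses that the diagonal makes $X$ a cocommutative
  comonoid.) In particular, $\PreOp$ is cocomplete.

  Put $G=\tau_*\tau^*$. The transformations
  $\varepsilon G,G\varepsilon\colon G^2\rightrightarrows G$ have the
  common section $\tau_*\eta\tau^*$. For operads $Q$ and $R$, consider
  \begin{equation} \label{equalizer}
    \Op(Q,R)\longrightarrow\Op(GQ,R)\rightrightarrows\Op(G^2Q,R) .
  \end{equation}
  Under the adjunction, the parallel arrows send
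  $\gamma\colon\tau^*Q\to\tau^*R$ to $a\circ M\gamma$ and
  $\gamma\circ a$. So \eqref{equalizer} is an equalizer, by
  Corollary~\ref{monadic}.

  Let $D$ be a small diagram of operads, with weight $W$ (which is
  set-valued in the ordinary case). The diagrams $GD$ and $G^2D$ are
  images of diagrams of preoperads under the left adjoint $\tau_*$, so
  they have $W$-weighted colimits $L_0$ and $L_1$. Taking weighted
  limits in \eqref{equalizer} gives
  \begin{equation*}
    \lim\nolimits^W\Op(D-,R)\cong
    \eq\bigl(\Op(L_0,R)\rightrightarrows\Op(L_1,R)\bigr),
  \end{equation*}
  naturally in $R$. The pair $L_1\rightrightarrows L_0$ is reflexive.
  Its coequalizer exists by Lemma~\ref{pointwise}, and is thus the
  $W$-weighted colimit of $D$. Hence $\Op$ is cocomplete.

  It remains to find a generating set. In the ordinary case, read
  $\CC(-,-)$ below as the set of morphisms of the underlying category.
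  That category has a generating set too: take the objects $Y\ox E$,
  with $Y$ and $E$ in generating sets of $\V$ and $\CC$, and use the
  defining adjunction of $Y\ox E$.

  Let $k$ run over the objects of $\CK$, and $E$ over a generating set
  of $\CC$. The operad $\tau_*\bigl(\CK(k,-)\ox E\bigr)$ represents the
  functor
  \begin{equation*}
    Q\longmapsto\CC\bigl(E,Q(\tau k)\bigr),
  \end{equation*}
  which preserves filtered colimits by Lemma~\ref{pointwise}. A
  morphism of operads inverted by all of these functors is invertible
  at each $\tau k$. By \eqref{morphism}, it is invertible at every
  tensor product of such objects, and hence at every object of $\CT$.
  So these operads form a generating set.
\end{proof}

\section*{Appendix. Enrichment of categories of operads}

This appendix explains the cartesian hypothesis in the enriched form of
the theorem; it is not used in the proof.

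In the appendix of \cite{Getzler}, the hom-objects of $\Mon\CA\CC$ are
defined by an equalizer, one of whose arrows sends a transformation
$\gamma$ to its tensor powers. For cartesian $\V$, this gives the
hom-objects of Section~\ref{modules}. In general, however,
$\gamma\mapsto\gamma\ox\gamma$ is not a morphism of $\V$; over abelian
groups it is not additive. The following example shows that no other
construction can take its place, in agreement with the remark of Im and
Kelly \cite[Section~3]{IK} discussed in \cite{Getzler}.

Let $\V$ and $\CC$ be the category of abelian groups. Let $\CS$ and
$\CT$ be the $\mathbb{Z}$-linearizations of skeleta of the categories
of finite sets with bijections and with all functions, under disjoint
union. A function $A\to B_1\sqcup B_2$ is a decomposition
$A=A_1\sqcup A_2$ together with functions $A_i\to B_i$, and only the
empty set maps to the empty set. By the formula for convolution in
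Section~\ref{modules}, $\CS\to\CT$ is a regular pattern. Its category
of operads is equivalent to the category of commutative rings. There is
no homomorphism from the zero ring to $\mathbb{Z}$, whereas every
hom-set of a category enriched in abelian groups is nonempty.

For arbitrary $\V$, one may still define $X$-families whenever $X$ is a
cocommutative comonoid. These are analogues of Sweedler's measurings
(see Hyland, L\'opez Franco and Vasilakopoulou \cite{HLV}), and the
bijections of Propositions~\ref{free} and~\ref{algebras} hold for them
with the same proofs.

\end{document}
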